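\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The abelian cover of a K3 surface with 9 cusps]
{A short construction of the abelian cover of a K3 surface with 9 cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Katsura and Sch\"utt proved that a K3 surface with 9 cusps in characteristic
$p\neq 3$ is triply covered by an abelian surface.
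We give a short proof which needs no lifting, no discriminant forms and no coding theory.
It constructs a Galois cover of degree $27$, shows by counting that this cover is an
abelian surface, and divides by the translations in the Galois group.
We also give a direct proof of their restriction on the Artin invariant.
\end{abstract}

\maketitle

\section{Introduction}

A K3 surface is said to have 9 cusps if it contains 9 disjoint $A_2$ configurations
of smooth rational curves.
Barth \cite{Barth1} showed that over $\bbC$ such a surface comes from a torus with an
automorphism of order $3$.
Katsura and Sch\"utt \cite{KS} extended this to an algebraically closed field $k$ of
characteristic $p\neq 3$, which will be our ground field ($p=2$ is allowed).
The purpose of this note is to give a simpler proof of their main theorem:

\begin{theorem}[Katsura--Sch\"utt]
\label{thm1}
Let $X$ be a K3 surface with 9 cusps, and let $X\to\bar X$ contract the nine configurations.
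Then $\bar X\cong A/\langle\tau\rangle$ for an abelian surface $A$ and an automorphism
$\tau$ of order $3$ with exactly nine fixed points.
In particular, $X$ is triply covered by $A$.
\end{theorem}

Their second theorem rests on the same lattice computations as the first.
We show that it can be freed from them as well:

\begin{theorem}[Katsura--Sch\"utt]
\label{thm2}
The Artin invariant of a supersingular K3 surface with 9 cusps satisfies $\sigma\leq 2$,
and $\sigma=2$ forces $p\equiv -1 \bmod 3$.
\end{theorem}

The proofs of Theorem \ref{thm1} in \cite{Barth1} and \cite{KS} study the ternary code of
$3$-divisible divisors supported on the cusps.
Their goal is a word of length $9$, which then defines the triple cover.
In \cite{KS}, the dimension of the code is bounded by lifting to characteristic zero,
with a separate argument for supersingular $X$.
Words of length $3$ are excluded by \cite{S-nodal}
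(see \cite[\S 2]{KS3} for a recent direct argument),
and the code is determined as in \cite{Barth1}, \cite{Barth2}.
The cover is then analysed through the blow-ups and blow-downs of \cite[\S 5]{KS-Z}.

We do not look for a particular word.
We take \emph{any} three independent words and extract the three cube roots at once.
The large degree of the resulting cover $Y\to\bar X$ replaces the study of the code.
An unbranched cusp would give $27$ cusps on $Y$, too many for a surface with trivial
canonical class.
So $Y$ is smooth, and a count of fixed points shows that it is abelian.
The triple cover appears only at the end, as a quotient of $Y$.
As in \cite{KS}, we rely on the classification of surfaces.
The other inputs are the local equation of a cusp, Poincar\'e duality and the Lefschetz
fixed point formula.

Several ingredients have been used before.
Lemma \ref{lem:three} is a mod $3$ version of \cite[Lemma 3]{Barth1}, proved by the isotropy
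argument familiar from nodal surfaces \cite{Beauville}.
Matsumoto \cite{Matsumoto} likewise substitutes \'etale for singular cohomology in the case
of 16 nodes.
Covers attached to a whole code of nodes appear in \cite[Prop.\ 2.1]{DMP}.
Over $\bbC$, Galois covers of singular K3 surfaces are studied through Euler numbers in
\cite{Xiao} and \cite{KZ}.
What I have not seen elsewhere is the use of such a cover to avoid all information on the
code beyond a lower bound for its dimension.

\begin{remark}
The proof of Theorem \ref{thm1} applies without change to projective K3 surfaces in
characteristic zero.
The converse question treated in \cite{KS}, which abelian surfaces have a K3 quotient,
is not considered here.
\end{remark}

\section{Kummer theory for K3 surfaces with 9 cusps}
\label{s:kummer}

Let $C_i, C_i'$ $(i=1,\dots,9)$ be the curves of the nine configurations on $X$, so that
$C_i^2=C_i'^2=-2$ and $C_i\cdot C_i'=1$.
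By Artin \cite{A62}, \cite{A77}, they can be contracted to nine points, the cusps, of a
normal projective surface $\bar X$.
In every characteristic, the completed local ring at a cusp is $k[[u,v,w]]/(uv-w^3)$.
We identify it with the subring
\[
R=k[[s^3,t^3,st]]\;\subset\; S=k[[s,t]].
\]
This is the ring of invariants of the action
\begin{equation}
\label{eq:action}
(s,t)\mapsto(\zeta s,\zeta^{-1}t),\qquad \zeta^3=1,
\end{equation}
so $\Frac S$ has degree $3$ over $\Frac R$.
Let $U$ be the smooth locus of $\bar X$, which we also regard as an open subset of $X$.
Put $D_i=C_i-C_i'$.

\begin{lemma}
\label{lem:three}
The classes $D_1,\dots,D_9$ satisfy three independent linear relations in $\Pic(X)/3\Pic(X)$.
\end{lemma}

\begin{proof}
The Kummer sequence embeds $\Pic(X)/3\Pic(X)$ into $V=\HH^2_{\text{\'et}}(X,\mu_3)$.
After a choice of $\mu_3\cong\bbF_3$, the cup product is a non-degenerate symmetric form on
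$V$ which extends the intersection form mod $3$ \cite[VI.9, VI.11]{Milne}.
We have $\dim V=22$: the Euler number of $X$ is $24$, while $\HH^1(X,\mu_3)=\Pic(X)[3]=0$
and dually $\HH^3(X,\mu_3)=0$.

The intersection numbers are
\[
C_i\cdot C_j=-2\delta_{ij},\qquad C_i\cdot D_j=-3\delta_{ij},\qquad D_i\cdot D_j=-6\delta_{ij}.
\]
Thus the $C_i$ span a non-degenerate subspace of $V$ of dimension $9$.
Its orthogonal complement is non-degenerate of dimension $13$, and the $D_i$ span a totally
isotropic subspace of this complement.
Their span therefore has dimension at most $6$.
\end{proof}

Choose any three independent relations.
They give rational functions $f_1,f_2,f_3$ on $X$ with
\begin{equation}
\label{eq:f}
\dv(f_j)=\sum_{i=1}^9 a_{ij}D_i+3B_j,
\end{equation}
where the $B_j$ are divisors and the integer matrix $(a_{ij})$ has rank $3$ mod $3$.
If $\prod f_j^{n_j}$ is a cube, then its orders along the $C_i$ give
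$\sum_j a_{ij}n_j\equiv 0 \bmod 3$ for all $i$, so every $n_j$ is divisible by $3$.
By Kummer theory, the field
\[
L=k(X)\bigl(\sqrt[3]{f_1},\sqrt[3]{f_2},\sqrt[3]{f_3}\bigr)
\]
is Galois over $k(X)$ with group $G\cong(\bbZ/3\bbZ)^3$.
Let
\[
\pi: Y\longrightarrow \bar X=Y/G
\]
be the normalization of $\bar X$ in $L$. Then $Y$ is an irreducible normal projective surface.

\begin{lemma}
\label{lem:local}
The map $\pi$ is \'etale over $U$. The fibre over a cusp consists
\begin{itemize}
\item either of $27$ cusps of $Y$,
\item or of $9$ smooth points of $Y$, each with a stabilizer of order $3$
acting as in \eqref{eq:action}.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:f}, locally on $U$ each $f_j$ is a unit times the cube of a rational function.
Adjoining cube roots of units is \'etale since $p\neq 3$. This proves the first claim.

Let $y\in Y$ lie over a cusp, and let $R'$ be the completed local ring of $Y$ at $y$.
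It is a normal domain, finite over $R$, and $\Frac R'$ is generated over $\Frac R$ by cube
roots of the $f_j$.
The Galois group of this extension is the stabilizer of $y$.

Every height one prime of $S$ lies over a point of $U$, so the order of $f_j$ at such a prime
is divisible by $3$.
Now $S$ is factorial, and its units are cubes by Hensel's lemma.
Hence each $f_j$ is a cube in $\Frac S$, and we obtain
\[
\Frac R\subseteq\Frac R'\subseteq\Frac S.
\]
The total degree is $3$, so normality gives $R'=R$ or $R'=S$.
Since $G$ is transitive on the fibre, these are the two stated cases.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{s:pf1}

We use the classification of Bombieri--Mumford \cite{BM} in the following form.
A smooth projective surface with trivial canonical bundle is of one of the types below,
with the indicated Betti numbers and Euler number $e$.
\[
\begin{array}{|l||c|c|c|}
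\hline
\text{Type} & b_1 & b_2 & e\\
\hline\hline
\text{K3} & 0 & 22 & 24\\
\text{Enriques} & 0 & 10 & 12\\
\text{(quasi-)hyperelliptic} & 2 & 2 & 0\\
\text{abelian} & 4 & 6 & 0\\
\hline
\end{array}
\]
(For $p\neq 3$, the two middle rows are only needed when $p=2$.)

\subsection{$Y$ is smooth}

By Lemma \ref{lem:local}, the only possible singularities of $Y$ are cusps.
Let $\tilde Y$ be the minimal resolution.
A nowhere vanishing $2$-form on $X$ pulls back to a $G$-invariant $2$-form $\omega$ without
zeros or poles on $\pi^{-1}(U)$, the complement of a finite set in $Y$.
On $\tilde Y$, the divisor of $\omega$ is thus supported on the exceptional $(-2)$-curves.
It is orthogonal to them by adjunction, so it vanishes by negative definiteness.

Hence $\tilde Y$ has trivial canonical bundle, and $b_2(\tilde Y)\leq 22$.
A fibre of $27$ cusps would give $54$ numerically independent curves on $\tilde Y$,
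which is impossible.
So all nine cusps fall under the second case of Lemma \ref{lem:local},
and $Y=\tilde Y$ is smooth.

\subsection{$Y$ is abelian}

We now know that exactly $81$ points of $Y$ have a non-trivial stabilizer,
always of order $3$. For $g\in G$ put
\[
\Lambda(g)=\sum_i(-1)^i\tr\bigl(g^*\mid \HH^i_{\text{\'et}}(Y,\bbQ_3)\bigr).
\]
If $g\neq 1$, its fixed points are isolated and have multiplicity one by \eqref{eq:action}.
The Lefschetz formula \cite[VI.12.3]{Milne} then says that $\Lambda(g)$ is their number.
Therefore
\[
\sum_{g\in G}\Lambda(g)=e(Y)+2\cdot 81.
\]
The left hand side is divisible by $27$, because the average of a character of $G$ is the
dimension of the space of invariants.
So $27$ divides $e(Y)$, which excludes the first two rows of the table.

Next let $g\neq 1$ fix a point.
As $G$ is commutative, $g$ fixes all $9$ points in its orbit.
The eigenvalues of $g^*$ are roots of unity, so
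\[
9\leq\Lambda(g)\leq\sum_i b_i(Y).
\]
In the third row this sum is $1+2+2+2+1=8$. Hence $Y$ is an abelian surface.

\subsection{The triple cover}

The action of $G$ on the two-dimensional space $\HH^0(Y,\Omega^1_Y)$ is diagonalizable,
since $G$ is commutative and its order is invertible in $k$.
Its determinant is the action on $\HH^0(Y,\Omega^2_Y)=k\omega$, which is trivial.
So $G$ acts by $\chi\oplus\chi^{-1}$ for a character $\chi:G\to\mu_3$.
Let $T=\ker\chi$.

We claim that $T$ consists of translations.
Write $g\in T$ as a group automorphism $h$ of $Y$ followed by a translation.
Then $h^3=1$, and $h$ acts trivially on $\HH^0(Y,\Omega^1_Y)$.
Thus the endomorphism $1+h+h^2$ has differential $3\neq 0$, so it is surjective.
From $(h-1)(1+h+h^2)=0$ we get $h=1$, as claimed.

It follows that $A=Y/T$ is an abelian surface.
Moreover $T\neq G$, because $G$ does not act freely.
Hence $G/T=\langle\tau\rangle$ has order $3$, and
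\[
A/\langle\tau\rangle=Y/G=\bar X.
\]
The group $T$ has order $9$ and acts freely on $Y$.
So $A$ has three points over each point of $U$ and one point over each cusp.
Thus $\tau$ has exactly nine fixed points, and Theorem \ref{thm1} is proved.
\qed

\section{Proof of Theorem \ref{thm2}}
\label{s:pf2}

Let $X$ be supersingular, that is, of Picard number $22$.
Then $N=\NS(X)$ is an even lattice of signature $(1,21)$ with
$N^\vee/N\cong(\bbZ/p\bbZ)^{2\sigma}$, so $\det N=-p^{2\sigma}$ (see \cite{A74}, \cite{RS}).
Like the proof in \cite{KS}, ours combines a bound on the length of $N^\vee/N$ with a
signature obstruction.
We work at $p$ instead of at $3$, so the primitive closure of $A_2^9$ plays no role.
For general root lattices on supersingular K3 surfaces, see Shimada \cite{Shimada}.

\subsection{The bound $\sigma\leq 2$}

The sublattice $A_2^9\subset N$ has determinant $3^9$, a unit in $\bbZ_p$.
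It therefore splits off orthogonally:
\begin{equation}
\label{eq:split}
N\otimes\bbZ_p=(A_2^9\otimes\bbZ_p)\oplus P,
\end{equation}
where $P$ has rank $4$.
Thus $N^\vee/N\cong P^\vee/P$ is generated by four elements, and $\sigma\leq 2$.

\subsection{The case $\sigma=2$}

Here $P^\vee=p^{-1}P$, so the form on $P$ is $p$ times a unimodular form $b$.
Determinants in \eqref{eq:split} give $-p^4=3^9p^4\det b$ up to squares of units.
Hence $\det b=-3$ up to squares of units.

Suppose that $p\equiv 1\bmod 3$. Then $p$ is odd and $-3$ is a square mod $p$.
Non-degenerate quadratic forms over $\bbF_p$ are classified by rank and determinant modulo
squares \cite[Ch.\ IV]{Serre}, so $b$ mod $p$ is a sum of two hyperbolic planes.
The pairing on $P^\vee/P$ is $(x/p,y/p)\mapsto b(x,y)/p$.
Hence $N^\vee/N$ has a totally isotropic subgroup of order $p^2$.
Its preimage in $N^\vee$ is a unimodular lattice, which is even because it contains $N$ with
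odd index.
But an even unimodular lattice of signature $(r_+,r_-)$ has $r_+\equiv r_- \bmod 8$
\cite[Ch.\ V]{Serre}, and this fails for $(1,21)$.
So $p\equiv -1\bmod 3$.
\qed

\begin{thebibliography}{99}

\bibitem{A62}
M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic surfaces},
Amer. J. Math. 84 (1962), 485--496.

\bibitem{A74}
M.~Artin, \emph{Supersingular K3 surfaces},
Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 543--567.

\bibitem{A77}
M.~Artin, \emph{Coverings of the rational double points in characteristic $p$},
in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 11--22.

\bibitem{Barth1}
W.~Barth, \emph{K3 surfaces with nine cusps}, Geom. Dedicata 72 (1998), 171--178.

\bibitem{Barth2}
W.~Barth, \emph{On the classification of K3 surfaces with nine cusps},
in: Complex Analysis and Algebraic Geometry, de Gruyter, 2000; arXiv:math/9805082.

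\bibitem{Beauville}
A.~Beauville, \emph{Sur le nombre maximum de points doubles d'une surface dans $\mathbb{P}^3$
$(\mu(5)=31)$}, in: Journ\'ees de G\'eom\'etrie Alg\'ebrique d'Angers 1979,
Sijthoff \& Noordhoff, 1980, 207--215.

\bibitem{BM}
E.~Bombieri, D.~Mumford, \emph{Enriques' classification of surfaces in char.\ $p$}.
Part II in: Complex Analysis and Algebraic Geometry, Iwanami Shoten, 1977, 23--42.
Part III: Invent. Math. 35 (1976), 197--232.

\bibitem{DMP}
I.~Dolgachev, M.~Mendes Lopes, R.~Pardini, \emph{Rational surfaces with many nodes},
Compositio Math. 132 (2002), 349--363; arXiv:math/0011087.

\bibitem{KS-Z}
T.~Katsura, M.~Sch\"utt, \emph{Zariski K3 surfaces},
Rev. Mat. Iberoam. 36 (2020); arXiv:1710.08661.

\bibitem{KS}
T.~Katsura, M.~Sch\"utt, \emph{K3 surfaces with 9 cusps in characteristic $p$},
J. Pure Appl. Algebra 225 (2021); arXiv:1902.01579.

\bibitem{KS3}
T.~Katsura, M.~Sch\"utt, \emph{The 3-divisibility of divisors on K3 surfaces in
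characteristic 3}, preprint (2026), arXiv:2604.25227.

\bibitem{KZ}
J.~Keum, D.-Q.~Zhang, \emph{Fundamental groups of open K3 surfaces, Enriques surfaces and
Fano 3-folds}, J. Pure Appl. Algebra 170 (2002), 67--91.

\bibitem{Matsumoto}
Y.~Matsumoto, \emph{Inseparable Kummer surfaces}, preprint (2024), arXiv:2403.02770.

\bibitem{Milne}
J.~S.~Milne, \emph{\'Etale Cohomology}, Princeton University Press, 1980.

\bibitem{RS}
A.~N.~Rudakov, I.~R.~Shafarevich, \emph{Surfaces of type K3 over fields of finite
characteristic}, J. Soviet Math. 22 (1983), 1476--1533.

\bibitem{S-nodal}
M.~Sch\"utt, \emph{Divisibilities among nodal curves}, Math. Res. Lett. 25 (2018), 1359--1368.

\bibitem{Serre}
J.-P.~Serre, \emph{A Course in Arithmetic}, Springer, 1973.

\bibitem{Shimada}
I.~Shimada, \emph{On normal K3 surfaces}, Michigan Math. J. 55 (2007), 395--416.

\bibitem{Xiao}
G.~Xiao, \emph{Galois covers between K3 surfaces}, Ann. Inst. Fourier 46 (1996), 73--88.

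\end{thebibliography}

\end{document}
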